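\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proof}{\noindent {\bf Proof: }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tY}{\tilde Y}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}

\title{Singular test configurations and the regularity of geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
This paper studies the geodesic ray of a test configuration at the singular points of the total space. Let $(M,L)$ be a polarized manifold of dimension $n$ and $\M\to\C$ a normal test configuration for it. From every K\"ahler potential there is a geodesic ray parallel to the algebraic ray of $\M$. The difference of the two rays is a bounded function $\psi$ on the part $\M_D$ of $\M$ over the unit disc. We call $\psi$ the relative potential. (See Section 2 for the definitions.)

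Chen and Tang~\cite{CT}, building on Chen~\cite{Chen}, proved that the ray is relative $C^{1,1}$ when $\M$ is smooth, and expressed the hope that this extends to singular $\M$. In the singular case, Phong and Sturm~\cite{PS1,PS2} constructed the ray and proved local $C^{1,\alpha}$ regularity. Chu, Tosatti and Weinkove~\cite{CTW} improved this to local $C^{1,1}$ regularity; see also~\cite{CM}. These estimates are made on a resolution, and they blow up along the exceptional divisor like an unspecified power of the distance. Continuity of such envelopes on normal spaces is known in qualitative form, cf.~\cite{CGZ,GGZ}. We know of no earlier bound for the derivatives of $\psi$, or for its modulus of continuity, that holds up to the singular points. In Section 3, we prove

\begin{thm}\label{main}
Every normal test configuration induces, from every initial point, a geodesic ray which is relative $C^{1,1}$ along all holomorphic vector fields. That is, if $V,W$ are holomorphic vector fields on an open set $U\subset\M_D$, then $V\psi$, $VW\psi$ and $V\overline W\psi$ are essentially bounded on every compact subset of $U$.
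\end{thm}

The set $U$ may contain singular points. If $\M$ is smooth, coordinate vector fields give back the theorem of Chen and Tang, in the real Hessian form of~\cite{CTW}. For arbitrary $\M$, the generator of the $\C^*$ action shows that the acceleration of the ray is bounded on all of $M\times[0,\infty)$.

Vector fields do not span all directions at a singular point. Our second result controls every direction. We say that $\M$ is of {\it klt type} at a point if some Zariski neighborhood carries an effective $\mathbb Q$-divisor that makes it a klt pair. Let $d$ be the distance in an ambient space $P^N\times\C$. In Sections 5 and 6, we prove

\begin{thm}\label{modulus}
Let $\M$ be a normal test configuration, and fix any initial point.
\begin{enumerate}
\item There are $C,\gamma>0$ such that for all $x\neq y$ in $\M_D$,
$$|\psi(x)-\psi(y)|\le C\,(1+|\log d(x,y)|)^{-\gamma}.$$
\item The function $\psi$ is H\"older continuous near every point at which $\M$ is of klt type.
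\end{enumerate}
\end{thm}

Thus $\psi$ is H\"older continuous on the whole of $\M_D$ for all toric degenerations. The same holds whenever $K_\M$ is $\mathbb Q$-Cartier and $(\M,M_0)$ is log canonical, where $M_0$ is the central fiber. This includes the special degenerations of Fano manifolds.

One would like to have the conclusion of Chen and Tang unchanged, at least after resolving the singularities. In Section 7, we show that this is false, and that the H\"older exponent in Theorem~\ref{modulus} has no positive lower bound, even for a fixed $(M,L)$.

\begin{thm}\label{example}
For every $k\ge1$ there is a toric test configuration $\M$ of $(P^2,\mathcal O(1))$ whose ray from the Fubini--Study metric has the following property. Let $\M'$ be any smooth model obtained from $\M$ by a base change $z=\sigma^m$, $m\ge 1$, and a modification along the central fiber. Then on $\M'$ the relative potential is not $C^1$, and it is not $C^\alpha$ for any $\alpha>2/(k+1)$. The bound on $\alpha$ also holds on $\M$.
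\end{thm}

For $k=1$ the failure occurs at an ordinary double point. Theorem~\ref{example} concerns smooth background metrics on compactified families. It does not address the more flexible ambient metrics allowed in~\cite{Chen}.

Moduli of continuity at singular points have been studied for the related equation with $L^p$ density on a compact variety. Do and Vu~\cite{DV} proved logarithmic continuity in big semiample classes under an additional hypothesis. Guo, Ko\l odziej, Song and Sturm~\cite{GKSS} proved H\"older continuity on smoothable klt varieties. These results do not apply to our problem, and we assume no smoothability of the singularities. We have not been able to close the gap between the two parts of Theorem~\ref{modulus}.\\

\noindent {\bf Question A} {\it Is $\psi$ H\"older continuous also at the points which are not of klt type?}\\

Several tools below are borrowed. Second differences along flows go back to Bedford and Taylor~\cite{BT}, and Berman~\cite{B1,B2} used them on the total space of a line bundle over a manifold. The Legendre transform of Section 4 is Kiselman's~\cite{K}, and its use for envelopes follows Berman and Demailly~\cite{BD}. Lemma~\ref{izumi} is a plurisubharmonic analogue of Izumi's inequality~\cite{I}. For other recent uses of finite projections and of $L^2$ methods on singular spaces, see~\cite{GSS} and~\cite{DZ}. The example uses the toric formula of~\cite{CT,SZ}.

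\section{Preliminary}
We write psh for plurisubharmonic. On a normal space, psh functions correspond to psh functions on a resolution, and they extend uniquely across analytic sets near which they are bounded above~\cite{D85}. Unnumbered constants $C$ may change from line to line. They may depend on $\M$ and on the initial point.

\subsection{The relative potential}
Normalizing a test configuration does not change its ray, so we always take $\M$ normal. We embed it equivariantly in $P^N\times\C$, with coordinates $([\xi],z)$ and unitary $S^1$ action, and put $\Omega=\ddb\log|\xi|^2$. The initial point gives a smooth $S^1$ invariant function $\psi_0$ on $\{|z|=1\}$ such that $\Omega+\ddb\psi_0$ is positive on the fibers.

\begin{defn}
The relative potential $\psi$ is the supremum of the $\Omega$-psh functions on $\M_D$ whose upper limits at the boundary are at most $\psi_0$.
\end{defn}

\begin{thm}[{\cite[Proposition 2.7]{B3}, \cite[Theorems 1.1, 1.2]{CTW}}]\label{known}
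The function $\psi$ is the unique bounded $\Omega$-psh solution of $(\Omega+\ddb\psi)^{n+1}=0$ with boundary value $\psi_0$. It is $S^1$ invariant and locally $C^{1,1}$ on $\{0<|z|\le1\}$.
\end{thm}

The $\C^*$ action identifies $\M_D\setminus M_0$ with $M\times(D\setminus0)$. There $\Omega=\Omega|_{M_1}+\ddb\eta$, where $\eta$ is the algebraic ray. The geodesic ray is $\varphi=\eta+\psi$, with time $t=-\log|z|$. A change of embedding rescales $\psi$ and adds a smooth function, so it does not affect our statements.

\subsection{A maximum principle on the cone}
Let $Y\subset\C^{N+1}\times\C$ be the cone over $\M$. After passing to a power of the polarization, $Y$ is a normal affine variety of dimension $n+2$. Put
$$u(\xi,z)=|\xi|^2e^{\psi([\xi],z)}.$$
This function is psh on $Y\cap\{|z|<1\}$ and comparable to $|\xi|^2$. By Theorem~\ref{known}, it is Lipschitz on bounded parts of $\{|z|\ge1/4\}$. It suffices to prove our estimates for $u$ on
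$$\Sigma=Y\cap\{1\le|\xi|\le2,\ |z|\le1/2\}.$$
Choose $R$ with $\{u\le\sup_\Sigma u\}\subset\{|\xi|<R/2\}$, and set
$$B'=Y\cap\{|\xi|<R,\ |z|<2/3\},\qquad B=Y\cap\{|\xi|<2R,\ |z|<3/4\}.$$
For $x\in\Sigma$ let
$$K_x=\{y\in Y:\ |z(y)|=1/2,\ u(y)=u(x)\}.$$
All the $K_x$ lie in a fixed compact subset of $B'$, near which $Y$ is smooth and $u$ is $C^{1,1}$.

\begin{lem}\label{max}
If $v$ is psh on $B'$ and $x\in\Sigma$, then $v(x)\le\sup_{K_x}v$.
\end{lem}
\proof Let $c>\sup_{K_x}v$. For some $\lambda>u(x)$ close to $u(x)$, we have $v<c$ on $\{u=\lambda,\ |z|=1/2\}$. The maximum principle on the lines of the cone gives $v<c$ on $\{u\le\lambda,\ |z|=1/2\}$. Applied next in the variable $z$, it gives $v<c$ on $\{0\}\times\{|z|<a\}$ for some $a>1/2$. The set
$$\mathcal U=\Big\{(\xi,z)\in B':\ |z|<a,\ \max_{|\mu|\le1}v(\mu\xi,z)<c\Big\}$$
is open, pseudoconvex and balanced in $\xi$. By the theorem on Hartogs domains, applied over a resolution of $\M$, it has the form $\{|\xi|^2e^{\psi'}<1\}$ with $\psi'$ an $\Omega$-psh function.

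On $|z|=1/2$ we have $\psi'+\log\lambda<\psi$. So the function equal to $\max(\psi,\psi'+\log\lambda)$ on $|z|\le1/2$, and to $\psi$ elsewhere, competes in the definition of $\psi$. Hence $\psi'+\log\lambda\le\psi$ on $|z|\le1/2$. Since $u(x)<\lambda$, this gives $x\in\mathcal U$. $\Box$

\subsection{Subanalytic estimates}
Subanalytic means globally subanalytic; this includes semialgebraic. We use the standard properties of this class~\cite{DM}. In particular we use the \L ojasiewicz inequality: if $f,g$ are continuous and subanalytic on a compact set, and $g$ vanishes wherever $f$ does, then $|g|\le C|f|^\alpha$ for some $\alpha>0$.

\begin{defn}
Let $S$ be compact and subanalytic. A statement holds for {\it generic} $x\in S$ if it holds on $S\setminus S'$, where $S'\subset S$ is compact, subanalytic and of smaller dimension. In such a statement
$$\tau(x)=1+\log^+\frac1{d(x,S')},$$
with $\tau=1$ if $S'$ is empty. Enlarging $S'$ only increases $\tau$.
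\end{defn}

\begin{lem}\label{loj}
Let $f>0$ be a subanalytic function on $S$. Let $\kappa>0$ be a subanalytic function on $S\times(0,1]$, nondecreasing in the second variable. Then for generic $x\in S$ and all $r\in(0,1]$,
$$|\log f(x)|\le C\tau(x),\qquad \kappa(x,r)\ge r^Ce^{-C\tau(x)}.$$
\end{lem}
\proof Choose $S'$ so that $f$ is continuous on $S\setminus S'$. The maximum of $f+1/f$ on $\{d(\cdot,S')\ge\rho\}$ is a finite subanalytic function of $\rho$, so it grows at most like a power of $1/\rho$. This proves the first estimate. The germs $\kappa(x,\cdot)$ at $0$ have only finitely many leading exponents~\cite[\S5]{DM}. So for large $C$, the function $\inf_r r^{-C}\kappa(x,r)$ is positive and subanalytic, and the first estimate applies to it. $\Box$\\

We also need the theorem of Comte, Lion and Rolin~\cite{CLR}, which we apply to volumes of subgraphs.

\begin{thm}\label{clr}
Let $F\ge0$ be subanalytic on $S\times\mathbb R^l$, and let $I(x)=\int F(x,y)\,dy$. The set $\{I<\infty\}$ is subanalytic, and on it $I$ is a polynomial in subanalytic functions and their logarithms. In particular, $I$ is bounded there by a subanalytic function.
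\end{thm}

\section{Relative $C^{1,1}$ estimate along vector fields}
A polynomial vector field $\sum P_j\partial_{\xi_j}+\sum Q_j\partial_{z_j}$ has degree $k$ if the $P_j$ and $Q_j$ are homogeneous in $\xi$ of degrees $k+1$ and $k$.

\begin{lem}\label{fields}
Let $\hat X$ be the cone over a closed subvariety of $P^N\times\C^l$. There are finitely many polynomial vector fields of a common degree $k\ge1$ which are tangent to $\hat X$ and generate its sheaf of holomorphic vector fields away from $\{\xi=0\}$.
\end{lem}
\proof The derivations of the coordinate ring of $\hat X$ form a finitely generated graded module. Each derivation lifts to a polynomial vector field preserving the ideal of $\hat X$. Since analytification commutes with Hom, homogeneous generators of this module also generate the analytic tangent sheaf. Multiply each generator by all monomials in $\xi$ of the degree needed to reach $k$. $\Box$\\

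\noindent{\bf Proof of Theorem~\ref{main}:} Let $V_1,\dots,V_m$ be such fields for $Y$. For $a\in\C^m$ with $|a|\le1$, put $V_a=\sum a_jV_j$ and $X_a=V_a+\overline{V_a}$. Let $\Phi_s$ be the flow of $X_a$. For small real $s$, uniformly in $a$, it maps $B'$ holomorphically into $Y\cap\{|z|<1\}$. So $u\circ\Phi_s$ is psh on $B'$.

Let $x\in\Sigma$. The function $u$ is $C^{1,1}$ near $K_x$ and equals $u(x)$ on $K_x$. Hence on $K_x$,
$$u\circ\Phi_s\le u(x)+C|s|,\qquad u\circ\Phi_s+u\circ\Phi_{-s}\le2u(x)+Cs^2,$$
with $C$ independent of $x$ and $a$. By Lemma~\ref{max}, both inequalities hold at $x$ itself.

The function $\psi$ is twice differentiable at almost every point off $M_0$. At all points of $\Sigma$ above such a point, we get
$$|X_au|\le C,\qquad X_a^2u\le C.$$
As $u$ is psh, $X_a^2u+X_{ia}^2u=4V_a\overline{V_a}u\ge0$. Therefore $|X_a^2u|\le C$, and by polarization $|(X_aX_b+X_bX_a)u|\le C$. The bracket $[V_a,V_b]$ is locally a combination of the $V_j$ with holomorphic coefficients, so $|[X_a,X_b]u|\le C$. Thus $|X_aX_bu|\le C$.

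Finally, let $V,W$ be holomorphic vector fields near a point of $M_0$. They lift to $Y$ through a local trivialization of the cone, and the lifts are combinations of the $V_j$ with holomorphic coefficients. The bounds for $\psi=\log u-\log|\xi|^2$ follow. Away from $M_0$, Theorem~\ref{known} applies. $\Box$

\begin{rem}
Let $V$ generate the $\C^*$ action, so that $\partial_t=-(V+\overline V)$. The function $\dot\eta$ is a Hamiltonian of the circle action and is smooth on $\M$. Hence $\ddot\eta$ is bounded, and Theorem~\ref{main} gives $|\ddot\varphi|\le C$ almost everywhere on $M\times[0,\infty)$.
\end{rem}

\section{Plurisubharmonic functions near singular points}
This section uses only that $u$ is locally bounded and psh. In particular, we may add constants to $u$. Let $B(x,r)$ denote the closed Euclidean ball in $Y$, and put
$$u^T(x)=\max_{B(x,e^{-T})}u .$$

\subsection{A Legendre transform on a resolution}
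Let $\pi:\tY\to Y$ be a resolution, written as the blow-up of an ideal $(g_0,\dots,g_l)$. Then $\tY\subset P^l\times Y$, with coordinates $([\zeta],y)$. The fibers of $\pi$ are connected, because $Y$ is normal. On $\tY$ we use the sum $d$ of the chordal and Euclidean distances.

Take fields $V_j$ of degree $k$ on the cone over $\tY$, as in Lemma~\ref{fields}. Let $E(\zeta,y,a)\in\tY$ be the point reached from $(\zeta,y)$ by the flow of $\sum a_jV_j$ in time one. Then $E(\mu\zeta,y,\mu^{-k}a)=E(\zeta,y,a)$, and $E$ is a submersion in $a$ at $a=0$. Fix a large $s_0\ge1$. For $\tx=([\zeta],y)\in\pi^{-1}(B)$ and $s\ge s_0$, define
$$u_s(\tx)=\max\{u(\pi E(\zeta,y,a)):\ |a||\zeta|^k\le e^{-s}\}.$$
This is convex and nonincreasing in $s$. There is a constant $b\ge1$ such that $u_s(\tx)$ lies between the maxima of $u\circ\pi$ on the balls of radii $e^{-s-b}$ and $e^{-s+b}$ about $\tx$. After enlarging $b$,
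\begin{equation}\label{shift}
u_{s+b}(\tx')\le u_s(\tx)\qquad\mbox{whenever } d(\tx,\tx')\le e^{-s-b}.
\end{equation}

Put $\rho=k\log|\zeta|$ in a local holomorphic frame, and $\omega=\ddb\rho$. For $p>0$ let
$$w_p=\inf_{s\ge s_0}\,(u_s+ps).$$

\begin{lem}\label{kiselman}
The function $w_p$ is $p\omega$-psh on $\pi^{-1}(B)$.
\end{lem}
\proof In a local frame, let $G(\tx,\lambda)$ be the maximum of $u\circ\pi\circ E$ over $|a|\le|e^\lambda|$. It is psh and independent of ${\rm Im}\,\lambda$ on the pseudoconvex set $\{{\rm Re}\,\lambda+\rho(\tx)<-s_0\}$. By Kiselman's minimum principle~\cite{K}, the function
$$\inf_\lambda\,(G-p\,{\rm Re}\,\lambda)=w_p+p\rho$$
is psh. $\Box$

\subsection{Comparison along a fiber}
\begin{lem}\label{izumi}
Let $S\subset B$ be compact and subanalytic. There is $C_1\ge1$ such that for generic $x\in S$, all $\ty,\tz\in\pi^{-1}(x)$ and all $p>0$,
$$w_{C_1p}(\tz)\ge w_p(\ty)-C_1p\,\tau(x).$$
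\end{lem}
\proof The fibers are connected and have a bounded number of irreducible components. By iteration, it suffices to treat two points $\ty,\tz$ of the same component $Z$.

Put $g=w_p/p$. The manifold $\pi^{-1}(B)$ is weakly pseudoconvex, and $\mathcal O(1)$ is positive on a neighborhood of its closure. We use the Ohsawa--Takegoshi theorem in the form used in~\cite{D92}. For a fixed large $m$, it gives a section $f$ of $\mathcal O(m)$ on $\pi^{-1}(B)$ with
$$|f(\ty)|^2=e^{g(\ty)},\qquad\int|f|^2e^{-g}\,dV\le C .$$
Here $m$ and $C$ are independent of $p$ and of $\ty\in\pi^{-1}(S)$. For large $m$, relative Serre vanishing shows that $f$ agrees on $\pi^{-1}(x)$ with a homogeneous polynomial of degree $m$.

Let $\kappa(x,r)$ be the infimum of
$$\sup_{Z\cap B(\tz,r)}|P|\Big/\sup_Z|P|$$
over the components $Z$ of $\pi^{-1}(x)$, the points $\tz\in Z$, and the polynomials $P$ of degree $m$ that do not vanish identically on $Z$. It is positive, by the identity theorem and compactness. It is semialgebraic, because the components of the fibers form a constructible family. By Lemma~\ref{loj}, for generic $x$ there is $\tz'\in B(\tz,r)$ with
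$$|f(\tz')|^2\ge r^Ce^{-C\tau(x)}e^{g(\ty)}.$$
For small $r$, the mean value inequality on $B(\tz',r)$ then gives
$$\sup_{B(\tz,2r)}g\ge g(\ty)-C\log(1/r)-C\tau(x).$$

Take for $r$ a small fixed multiple of $e^{-s}$. On $B(\tz,2r)$, (\ref{shift}) gives $w_p\le u_{s+b}+p(s+b)\le u_s(\tz)+p(s+b)$. Hence
$$u_s(\tz)+Cps\ge w_p(\ty)-Cp\,\tau(x)$$
for every $s\ge s_0$. Take the infimum over $s$. $\Box$\\

Induction on the dimension removes the word generic, at the cost of a weaker conclusion.

\begin{lem}\label{harnack}
Let $S\subset B$ be compact and subanalytic. There is $C$ such that the following holds for all large $T$, all $a>0$, and all $\ty,\tz$ in a common fiber over $S$. If $u_T(\ty)\le0$ and $u_{2T}(\ty)\ge-a$, then $u_{3T}(\tz)\ge-Ca$.
\end{lem}
\proof We argue by induction on $\dim S$. Let $S'$ be given by Lemma~\ref{izumi}, and put $x=\pi(\ty)$ and $p=a/T$. By convexity, $u_s(\ty)\ge-a-ps$ for all $s$, so $w_p(\ty)\ge-a$. If $x\notin S'$, Lemma~\ref{izumi} gives
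$$u_{3T}(\tz)\ge-a-C_1p\,(3T+\tau(x)).$$
This proves the claim when $\tau(x)\le C'T$, for any fixed $C'$.

Otherwise $d(x,S')\le e^{1-C'T}$. Apply the \L ojasiewicz inequality on the compact set of pairs lying in a common fiber over $S$. For large $C'$, it gives a pair $\ty',\tz'$ in a common fiber over $S'$, within $e^{-5T}$ of $\ty,\tz$. By (\ref{shift}),
$$u_{T+b}(\ty')\le0,\qquad u_{2T-b}(\ty')\ge-a.$$
For $T\ge5b$, convexity gives $u_{2(T+b)}(\ty')\ge-2a$. The lemma for $S'$ now yields $u_{3(T+b)}(\tz')\ge-Ca$. By (\ref{shift}) again, $u_{3T}(\tz)\ge-Ca$. $\Box$

\subsection{A three spheres inequality}
On a singular space, $u^T(x)$ need not be convex in $T$. The following substitute is uniform in $x$. It depends on the connectedness of the fibers of $\pi$.

\begin{prop}\label{three}
There are $C_0\ge2$ and $T_0\ge1$ such that for $x\in B'$, $T\ge T_0$ and $\Lambda\ge1$,
$$u^T(x)-u^{\Lambda T}(x)\le C_0\Lambda\,\big(u^T(x)-u^{C_0T}(x)\big).$$
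\end{prop}
\proof Enlarging $C_0$ weakens the statement, so the two occurrences of $C_0$ can be chosen separately. Normalize $u^T(x)=0$, and let $a>-u^{C_0T}(x)$. Pick $y\in B(x,e^{-C_0T})$ with $u(y)\ge-a$, and lift $x,y$ to $\tx,\ty$.

Fix a compact subanalytic neighborhood $S\subset B$ of $\overline{B'}$. Apply the \L ojasiewicz inequality to $|\pi\tx-\pi\ty|$ on $\pi^{-1}(S)\times\pi^{-1}(S)$. For large $C_0$, it gives $\tx',\ty'$ in a common fiber, within $e^{-10T}$ of $\tx,\ty$. For large $T$ we have
$$u_{2T}(\ty')\le0,\qquad u_{4T}(\ty')\ge-a.$$
Lemma~\ref{harnack} gives $u_{6T}(\tx')\ge-Ca$, and so $u_{5T}(\tx)\ge-Ca$. Also $u_{2T}(\tx)\le0$. By convexity, $u_s(\tx)\ge-Cas/T$ for $s\ge5T$. Hence
$$u^{\Lambda T}(x)\ge u_{5\Lambda T}(\tx)\ge-5C\Lambda a.$$
Let $a$ decrease to $-u^{C_0T}(x)$. $\Box$

\section{Modulus of continuity for all test configurations}
Put $\Delta(T)=\sup_{B'}(u^T-u)$. In Euclidean space $u^T$ is psh, but on $Y$ it need not be. We show that it can be replaced by a psh function, with an error that is a small fraction of $\Delta(T)$.

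\begin{prop}\label{reg}
For every $\epsilon>0$ there is $C$ such that, for every $T\ge T_0$, there is a psh function $v$ on $B'$ with
$$u^{CT}-\epsilon\Delta(T)\le v\le u^T.$$
\end{prop}

\subsection{Regularization near a stratum}
Fix a linear map $\varpi:\C^{N+2}\to\C^{n+2}$ of norm at most one whose restriction to $Y$ is finite. Since $Y$ is normal, this restriction is an open branched covering. Let $Z_m\subset Y$ be the algebraic set where its local degree is at least $m$. Then $Z_1=Y$, and $Z_m$ is empty for large $m$.

Choose polynomials $q_{m,j}$ defining $Z_m$, and put $\ell_m=-\log\sum_j|q_{m,j}|^2$. We scale them so that $\ell_m\ge0$ on $B$, and take $\ell_m=0$ when $Z_m$ is empty. Note that $-\ell_m$ is psh and that $\ell_1=+\infty$.

\begin{lem}\label{local}
There is $A\ge2$ with the following property. Let $m\ge1$, $T\ge T_0$, $a\ge A^2$ and $L=a(T+\ell_{m+1})$. Then on $U=B'\cap\{\ell_m>L\}$ there is a psh function $h$ with
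$$u^L\le h\le u^{L/A}.$$
\end{lem}
\proof Define
$$h(x)=\max\{u(y):\ y\in B(x,e^{-L(x)/A}),\ |\varpi(y)-\varpi(x)|\le e^{-L(x)}\}.$$
The two inequalities are clear. To see that $h$ is psh, we show that the first constraint separates the sheets of $\varpi$ cleanly.

Let $x\in U$. By the \L ojasiewicz inequality, there is $x_0\in Z_m$ with $|x-x_0|\le Ce^{-\alpha L(x)}$. For large $A$ it satisfies $d(x_0,Z_{m+1})\ge C^{-1}e^{-C\ell_{m+1}(x)}$, where the distance to the empty set is read as $1$. We use two more consequences of the same inequality.
\begin{enumerate}
\item The other points of the fiber of $\varpi$ through $x_0$ are at distance at least $C^{-1}d(x_0,Z_{m+1})^C$ from $x_0$. Indeed, local degrees add when points of a fiber collide, so a point of $Z_m$ can collide with another point only in $Z_{m+1}$.
\item Every $y$ with $|\varpi(y)-\varpi(x_0)|\le r\le1$ is within $Cr^\alpha$ of that fiber. Indeed, $\varpi$ is open and finite, so its fibers vary continuously.
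\end{enumerate}
Therefore every $y\in Y$ with $|\varpi(y)-\varpi(x)|\le2e^{-L(x)}$ satisfies
$$|y-x|\le Ce^{-\alpha'L(x)}\qquad\mbox{or}\qquad|y-x|\ge C^{-1}e^{-C\ell_{m+1}(x)},$$
with uniform constants. Since $L/A\ge A(T+\ell_{m+1})$, for large $A$ the first bound is at most $\frac12e^{-L(x)/A}$ and the second is at least $2e^{-L(x)/A}$.

The points of the first kind thus form a branched covering of the open ball of radius $2e^{-L(x)}$ about $\varpi(x)$. The maximum $u_*$ of $u$ over the fibers of this covering is psh. For $x'$ near $x$,
$$h(x')=\max_{|e|\le1}u_*\big(\varpi(x')+e^{-L(x')}e\big).$$
The maximum of $u_*$ over a ball is jointly psh in the center and the logarithm of the radius, and increases with the radius. As $-L$ is psh, so is $h$. $\Box$

\subsection{Gluing}
\noindent{\bf Proof of Proposition~\ref{reg}:} Write $\Delta=\Delta(T)$. We prove the following by induction on $m\ge0$. For every $\epsilon>0$ there is $C$ such that, for all $T\ge T_0$, some psh function $v\le u^T$ on $B'$ satisfies
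\begin{equation}\label{claim}
v\ge u^{C(T+\ell_{m+1})}-\epsilon\Delta\qquad\mbox{on }B'\setminus Z_{m+1}.
\end{equation}
For $m=0$ take $v=u$. For large $m$, this is the proposition.

Let $m\ge1$. Let $v'$ and $C'\ge1$ be given by the statement for $m-1$ and $\epsilon/2$. Put
$$\Lambda=3C'AC_0,\qquad J=\lceil2C_0\Lambda/\epsilon\rceil,\qquad \delta=\frac{\epsilon\Delta}{2C_0\Lambda},$$
and for $0\le j\le J$ put
$$L_j=A^2(AC_0)^j(T+\ell_{m+1}),\qquad \epsilon_j=\epsilon\Delta+(J-j)\delta.$$
Lemma~\ref{local} gives psh functions $h_j$ on $U_j=B'\cap\{\ell_m>L_j\}$ with $u^{L_j}\le h_j\le u^{L_j/A}$. On $B'\setminus Z_{m+1}$ define
$$v=\max\big(v',\ h_0-\epsilon_0,\ \dots,\ h_J-\epsilon_J\big),$$
where $h_j$ is counted only on $U_j$.

We check that $h_j$ can be omitted on the shell $\{L_j<\ell_m\le2L_j\}$. The shells are disjoint, and they are empty if $m=1$.

For $j=0$ we have $\epsilon_0\ge(1+\epsilon)\Delta$, so
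$$h_0-\epsilon_0\le u^T-\epsilon_0\le u-\epsilon\Delta\le v'.$$

For $j\ge1$, fix a point of the shell and write $L=L_{j-1}$ for the value there. At this point $h_j\le u^{C_0L}$ and $h_{j-1}\ge u^L$. If $u^L-u^{C_0L}\ge\delta$, then $h_j-\epsilon_j\le h_{j-1}-\epsilon_{j-1}$. If $u^L-u^{C_0L}<\delta$, we use
$$C'(T+\ell_m)\le3C'L_j=\Lambda L$$
and Proposition~\ref{three}. They give
$$v'\ge u^{\Lambda L}-\frac{\epsilon\Delta}2\ge u^L-C_0\Lambda\delta-\frac{\epsilon\Delta}2=u^L-\epsilon\Delta\ge h_j-\epsilon_j.$$

So $v$ is locally a maximum of psh functions on $B'\setminus Z_{m+1}$. It is at most $u^T$, which is upper semicontinuous. Hence it extends to a psh function $v\le u^T$ on $B'$. On $U_J$ we have $v\ge u^{L_J}-\epsilon\Delta$. Off $U_J$ we have $\ell_m\le L_J$, so $v\ge v'\ge u^{2C'L_J}-\epsilon\Delta$. This proves (\ref{claim}). $\Box$\\

\noindent{\bf Proof of Theorem~\ref{modulus}(1):} Let $\Delta_0(T)=\sup_\Sigma(u^T-u)$, and let $v$ be as in Proposition~\ref{reg}. For $x\in\Sigma$, Lemma~\ref{max} and the Lipschitz bound near $K_x$ give
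$$u^{CT}(x)-\epsilon\Delta(T)\le v(x)\le\sup_{K_x}u^T\le u(x)+C'e^{-T}.$$
Thus $\Delta_0(CT)\le\epsilon\Delta(T)+C'e^{-T}$.

Next we compare $\Delta$ with $\Delta_0$. At points of $B'$ with $|z|\ge1/2$, or with $|\xi|\le e^{-T/2}$, we have $u^T-u\le C'e^{-T}$. Any other point can be rescaled to $|\xi|=1$, and $u$ is homogeneous of degree two in $\xi$. Hence
$$\Delta(T)\le R^2\Delta_0(T/2)+C'e^{-T}.$$
With $\epsilon=1/(2R^2)$ we obtain
$$\Delta_0(CT)\le\tfrac12\Delta_0(T/2)+2C'e^{-T}.$$
Since $\Delta_0$ is bounded and nonincreasing, iteration gives $\Delta_0(T)\le C''T^{-\gamma}$ for some $\gamma>0$. This is the required modulus of continuity on $\Sigma$. $\Box$

\section{H\"older continuity at klt points}
Let $x_0\in\Sigma$ lie over a point of $M_0$ where $\M$ is of klt type. Then $Y$ is of klt type at $x_0$, say with boundary $\Gamma$.

Choose a rational $m_1$-canonical form $\sigma$ on $Y$ that generates $m_1(K_Y+\Gamma)$ near $x_0$. After dividing by a polynomial which is nonzero at $x_0$, we may assume ${\rm div}\,\sigma\le0$ on all of $Y$. The measure $\mu_0=|\sigma|^{2/m_1}$ then defines a metric of semipositive curvature on the anticanonical bundle of $Y_{\rm reg}$. On $B$ it dominates a multiple of the Euclidean volume $dV$, since every holomorphic top form is bounded by $|\sigma|^{1/m_1}$ there.

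Let $\theta=\frac k2\log\sum|g_j|^2$, with $g_j$ and $k$ as in Section 4.1. If $w$ is $p\omega$-psh on $\pi^{-1}(B)$, then $w+p\theta$ is psh. By the klt condition, for a small rational $\epsilon_0>0$ the measure
$$\mu=e^{-\epsilon_0\theta}\mu_0$$
is finite on some ball $B(x_0,3r_0)\subset B$. We still have $\mu\ge C^{-1}dV$ on $B$. Put $S_0=\Sigma\cap B(x_0,r_0)$.

\subsection{Extension from a point}
The klt condition allows us to make the exponent of $r$ in the next lemma as small as we wish.

\begin{lem}\label{ext}
Let $S\subset S_0$ be compact and subanalytic, and let $\beta>0$ be rational. For generic $x\in S$, every $r<r_0$, and every bounded $\epsilon_0\omega$-psh function $g$ on $\pi^{-1}(B)$, there is a holomorphic function $f$ on $B$ with $f(x)=1$ and
$$\int_B|f|^2e^{-g}d\mu\le r^{-4\beta}e^{C\tau(x)}\sup_{\pi^{-1}B(x,r)}e^{-g}.$$
The constant $C$ and the exceptional set $S'$ do not depend on $r$ or $g$.
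\end{lem}
\proof Let
$$I_j(x)=\int_{B(x,r_0)}|y-x|^{-2j\beta}d\mu(y).$$
Then $I_0<\infty$. Also $I_j=\infty$ when $j\beta\ge\dim Y$, because $\mu\ge C^{-1}dV$. Let $j=j(x)$ be the last index with $I_j(x)<\infty$. After pushing forward by $\varpi$, the integrands are semialgebraic. By Theorem~\ref{clr} and Lemma~\ref{loj}, we have $I_{j(x)}(x)\le e^{C\tau(x)}$ for generic $x$.

Let $\chi$ be a standard cutoff, equal to $1$ on $B(x,r/2)$ and supported in $B(x,r)$. Put
$$\Psi(y)=(j+1)\beta\log|y-x|^2+\beta\log(|y-x|^2+r^2).$$
Remove from $B$ the zero set of a polynomial vanishing on $Y_{\rm sing}$, on the center of $\pi$ and on the poles of $\sigma$. What remains is a Stein manifold. On it, the metric $e^{-g-\Psi}\mu$ on the anticanonical bundle has curvature at least $\beta\,\ddb\log(|y-x|^2+r^2)$. Measured by this form, $|\bar\partial\chi|^2\le C/\beta$. H\"ormander's estimate~\cite[Ch.~VIII, \S6]{D} gives a solution of $\bar\partial v=\bar\partial\chi$ with
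$$\int|v|^2e^{-g-\Psi}d\mu\le C\int_{r/2\le|y-x|\le r}e^{-g-\Psi}d\mu\le Cr^{-4\beta}I_j(x)\sup_{\pi^{-1}B(x,r)}e^{-g}.$$

The function $f=\chi-v$ is holomorphic and square integrable for $dV$. So it extends to the regular part of $B$, and then to $B$ by normality. Near $x$, the function $v=1-f$ is holomorphic and $|v|^2|y-x|^{-2(j+1)\beta}$ is $\mu$-integrable. Since $I_{j+1}(x)=\infty$, we get $f(x)=1$. The estimate for $f$ follows, because $\Psi$ is bounded above and $\mu(B(x,r))\le I_0(x)\le C$. $\Box$

\subsection{The estimate at a generic point}
\begin{prop}\label{point}
Let $S\subset S_0$ be compact and subanalytic. There are $C_4\ge1$ and $\gamma>0$ such that for generic $x\in S$,
$$u^T(x)-u(x)\le e^{-\gamma T}\qquad\mbox{for all }T\ge C_4\tau(x).$$
\end{prop}
\proof Write $F=\pi^{-1}(x)$ and $\tau=\tau(x)$, and subtract a constant so that $u(x)=0$. Then $u_s\ge0$ on $F$. Apply Lemma~\ref{loj} to
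$$\kappa(x,r)=\min\big(1,\ \inf\{|\pi(\ty)-x|:\ d(\ty,F)\ge r\}\big).$$
It gives $C_2$ such that for generic $x$ and all $s\ge1$,
\begin{equation}\label{tube}
\pi^{-1}B(x,e^{-C_2(s+\tau)})\subset\{d(\cdot,F)\le e^{-s}\}.
\end{equation}
We take $C_2>\log(1/r_0)$.

Let $p>0$ be small. Put $m=\sup_Fw_p$ and $q=C_1p$, with $C_1$ from Lemma~\ref{izumi}. At each point of $F$, the infimum defining $w_p$ is attained at some $s\le m/p$. Hence
\begin{equation}\label{small}
u_s\le m\quad\mbox{on $F$, for all }s\ge m/p.
\end{equation}
We shall prove that $m\le C_3p\,(\log(1/p)+\tau)$.

{\it Step 1: a lower bound for $w_q$ near $F$.} By Lemma~\ref{izumi}, $w_q\ge m-q\tau$ on $F$. Let $L=4(m/p+b)$, and let $\tz'$ be within $e^{-L-b}$ of a point $\tz\in F$. For $s\le L$, (\ref{shift}) gives
$$u_s(\tz')+qs\ge u_{s+b}(\tz)+qs\ge w_q(\tz)-qb.$$
By (\ref{shift}) and (\ref{small}), we also have $u_{L/2}(\tz')\le m$ and $u_L(\tz')\ge0$. By convexity, the slope of $s\mapsto u_s(\tz')$ on $s\ge L$ is at least $-2m/L\ge-q$. So $u_s(\tz')+qs$ is nondecreasing there. Therefore
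$$w_q\ge m-q(\tau+b)\qquad\mbox{on }\{d(\cdot,F)\le e^{-L-b}\}.$$

{\it Step 2: a holomorphic function.} Apply Lemma~\ref{ext} with
$$g=\frac{\epsilon_0}q\,w_q,\qquad r=e^{-C_2(L+b+\tau)},$$
and with a fixed rational $\beta\le\epsilon_0/(32C_1C_2)$. This may enlarge $S'$, which preserves the previous estimates with the same $C_1$ and $C_2$. By Step 1 and (\ref{tube}), we get $f$ with $f(x)=1$ and
$$\log\int_B|f|^2e^{-g}d\mu\le16\beta C_2\frac mp-\frac{\epsilon_0m}{C_1p}+C\tau\le-\frac{\epsilon_0m}{2C_1p}+C\tau .$$

{\it Step 3: the maximum principle.} The function $u$ vanishes on $K_x$ and is Lipschitz near it. Take $s=\log(1/p)$ in the definition of $w_q$. This shows that $g\le C\log(1/p)$ over the $p$-neighborhood of $K_x$. That neighborhood is smooth, and $\mu\ge C^{-1}dV$. By Lemma~\ref{max} and the mean value inequality,
$$0=\log|f(x)|^2\le\sup_{K_x}\log|f|^2\le C\log(1/p)-\frac{\epsilon_0m}{2C_1p}+C\tau.$$
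This proves $m\le C_3p\,(\log(1/p)+\tau)$.

Now let $s\ge2C_3\tau$ be large, and take $p=e^{-s/(2C_3)}$. Then $m/p\le s$, so (\ref{small}) gives $u_s\le se^{-s/(2C_3)}$ on $F$. By (\ref{tube}), the same bound holds for $u^T(x)$ when $T\ge C_2(s+b+\tau)$. For $T\ge C_4\tau$ with $C_4$ large, take $s=T/(2C_2)$. $\Box$

\subsection{The estimate at every point}
\noindent{\bf Proof of Theorem~\ref{modulus}(2):} We show by induction on the dimension that every compact subanalytic $S\subset S_0$ admits $C,\gamma>0$ with
\begin{equation}\label{holder}
u^T(x)-u(x)\le Ce^{-\gamma T}\qquad(x\in S,\ T\ge T_0).
\end{equation}
The case $S=S_0$ gives the theorem.

Let $S'$ be given by Proposition~\ref{point}. By induction, (\ref{holder}) holds on $S'$ with some exponent $\gamma'$. It remains to treat $x\in S\setminus S'$ and $T<C_4\tau(x)$. Since $u$ is bounded, we may assume that $\tau=\tau(x)$ is large.

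Put $L=(\tau-1)/C_0$, and choose $x'\in S'$ with $|x-x'|=e^{-C_0L}$. For $T\le L$ we have $B(x,e^{-T})\subset B(x',2e^{-T})$. Hence
\begin{equation}\label{near}
u^T(x)\le u(x')+Ce^{-\gamma'T}\le u^{C_0L}(x)+Ce^{-\gamma'T}.
\end{equation}
Take $T=L$, and apply Proposition~\ref{three} with the bounded ratio $\Lambda=C_4\tau/L$. This gives
$$u^L(x)-u^{C_4\tau}(x)\le Ce^{-\gamma'L}.$$
Adding the estimate of Proposition~\ref{point} at the scale $C_4\tau$, we obtain
$$u^L(x)-u(x)\le Ce^{-\gamma''\tau}$$
for some $\gamma''>0$. This proves (\ref{holder}) for $L\le T<C_4\tau$. Together with (\ref{near}), it proves (\ref{holder}) for $T<L$. $\Box$

\begin{rem}
At a point which is not of klt type, the measure $\mu$ cannot be chosen finite. Lemma~\ref{ext} is then unavailable, and this is the step at which our method fails to answer Question A.
\end{rem}

\section{Toric degenerations with no relative $C^{1,1}$ ray}
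\subsection{The degeneration and its ray}
Let $P=\{x_1,x_2\ge0,\ x_1+x_2\le1\}$ be the polytope of $(P^2,\mathcal O(1))$, and put $x_0=1-x_1-x_2$. For $k\ge1$ let
$$f(x)=\max(0,\ x_1-kx_2).$$
Let $\M$ be Donaldson's toric degeneration~\cite{Don} associated with $f$. It is the normal toric variety of the polyhedron $\{(x,v):x\in P,\ v\ge f(x)\}$. For a sufficiently divisible $\nu$, it is embedded by $z$ and the monomials $w^az^{f(a)}$ with $a\in\nu P\cap\mathbb Z^2$. Here $w=(w_1,w_2)$ are affine coordinates on $P^2$.

We normalize the class back to $c_1(\mathcal O(1))$. The algebraic ray then has the potential
$$\Phi_0(w,z)=\frac1\nu\log\sum_a|w^az^{f(a)}|^2 .$$
The geodesic ray from the Fubini--Study metric has the potential~\cite{CT,SZ}
$$\Phi(w,z)=\max_{x\in P}\Big(x_1\log|w_1|^2+x_2\log|w_2|^2+f(x)\log|z|^2-\sum_{i=0}^2x_i\log x_i\Big).$$
Indeed, $\Phi$ is the Legendre transform of a convex function that is affine in $t$, so it solves the geodesic equation. It equals $\log(1+|w_1|^2+|w_2|^2)$ on $|z|=1$, and $\Phi-\Phi_0$ is bounded on $|z|\le1$. By Theorem~\ref{known}, $\psi=\Phi-\Phi_0$.

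\subsection{Calculation along a section}
\noindent{\bf Proof of Theorem~\ref{example}:} Fix $m\ge1$, and consider the arc
$$c(\sigma):\qquad w_1=1,\quad w_2=\sigma,\quad z=\sigma^m,\qquad 0<|\sigma|<1.$$
Treating the cases $x_1\le kx_2$ and $x_1\ge kx_2$ separately, we find
\begin{equation}\label{weight}
x_2+mf(x)\ge\frac{x_1+x_2}{k+1}\qquad(x_1,x_2\ge0),
\end{equation}
with equality on the line $x_1=kx_2$. So every monomial with $a\ne0$ restricts to a positive power of $\sigma$. The arc therefore extends holomorphically to $\sigma=0$, and $\Phi_0(c(\sigma))=O(|\sigma|^2)$.

Put $e=|\sigma|^{2/(k+1)}$. By (\ref{weight}),
$$\Phi(c(\sigma))\le\max_{x\in P}\Big((x_1+x_2)\log e-\sum_{i=0}^2 x_i\log x_i\Big)=\log(1+2e).$$
For a lower bound, restrict to the line $x_1=kx_2$ and put $y=x_1+x_2$. Since $x_1\log x_1+x_2\log x_2\le y\log y$,
$$\Phi(c(\sigma))\ge\max_{0\le y\le1}\big(y\log e-y\log y-(1-y)\log(1-y)\big)=\log(1+e).$$
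Hence for small $\sigma$,
\begin{equation}\label{growth}
\tfrac12|\sigma|^{2/(k+1)}\le\psi(c(\sigma))\le2|\sigma|^{2/(k+1)}.
\end{equation}

The arc is a section of the family obtained by the base change $z=\sigma^m$. By properness, it lifts to a holomorphic section of every modification $\M'$ along the central fiber. A function of class $C^1$ or $C^\alpha$ on $\M'$ restricts to a function of the same class on this section. By (\ref{growth}), the restriction of $\psi$ is not differentiable at $\sigma=0$, and it is not $C^\alpha$ for $\alpha>2/(k+1)$. The same arc gives the statement on $\M$. $\Box$

\begin{rem}
Changing the smooth background form in its class adds a smooth function to $\psi$, so it does not help. Nor is $\ddb\psi$ bounded on $\M'$, since that would imply $\psi\in C^1$.

For $k=1$, the chart at $c(0)$ has coordinates $A=w_2$, $B=w_1z$, $C=w_1w_2$ and $z$, with the single relation $AB=Cz$. So one ordinary double point already destroys the full relative $C^{1,1}$ estimate, while the estimates of Theorems~\ref{main} and~\ref{modulus} survive.
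\end{rem}

\begin{thebibliography}{99}
\bibitem{BT} E. Bedford, B. A. Taylor, The Dirichlet problem for a complex Monge--Amp\`ere equation, Invent. Math. 37 (1976).
\bibitem{B1} R. J. Berman, Bergman kernels and equilibrium measures for line bundles over projective manifolds, Amer. J. Math. 131 (2009).
\bibitem{B2} R. J. Berman, On the optimal regularity of weak geodesics in the space of metrics on a polarized manifold, arXiv:1405.6482.
\bibitem{B3} R. J. Berman, K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler--Einstein metrics, Invent. Math. 203 (2016).
\bibitem{BD} R. J. Berman, J.-P. Demailly, Regularity of plurisubharmonic upper envelopes in big cohomology classes, arXiv:0905.1246.
\bibitem{Chen} X. X. Chen, Space of K\"ahler metrics III: on the lower bound of the Calabi energy and geodesic distance, arXiv:math/0606228.
\bibitem{CT} X. X. Chen, Y. Tang, Test configurations and geodesic rays, arXiv:0707.4149.
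\bibitem{CM} J. Chu, N. McCleerey, $C^{1,1}$ regularity of geodesics of singular K\"ahler metrics, arXiv:1901.02105.
\bibitem{CTW} J. Chu, V. Tosatti, B. Weinkove, $C^{1,1}$ regularity for degenerate complex Monge--Amp\`ere equations and geodesic rays, arXiv:1707.03660.
\bibitem{CGZ} D. Coman, V. Guedj, A. Zeriahi, Extension of plurisubharmonic functions with growth control, J. Reine Angew. Math. 676 (2013).
\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000).
\bibitem{DZ} T. Darvas, K. Zhang, Demailly--Koll\'ar continuity on klt pairs, and applications to alpha and delta invariants, arXiv:2608.23505.
\bibitem{D85} J.-P. Demailly, Mesures de Monge--Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines, M\'em. Soc. Math. France 19 (1985).
\bibitem{D92} J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992).
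\bibitem{D} J.-P. Demailly, Complex analytic and differential geometry, online book, 2012.
\bibitem{DV} H.-S. Do, D.-V. Vu, Log continuity of solutions of complex Monge--Amp\`ere equations, arXiv:2312.04128.
\bibitem{Don} S. K. Donaldson, Scalar curvature and stability of toric varieties, J. Differential Geom. 62 (2002).
\bibitem{DM} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996).
\bibitem{GGZ} V. Guedj, H. Guenancia, A. Zeriahi, Continuity of singular K\"ahler--Einstein potentials, Int. Math. Res. Not. (2023).
\bibitem{GKSS} B. Guo, S. Ko\l odziej, J. Song, J. Sturm, H\"older estimates for degenerate complex Monge--Amp\`ere equations, arXiv:2508.20933.
\bibitem{GSS} B. Guo, J. Song, J. Sturm, Geometric H\"older estimates for complex Monge--Amp\`ere equations, arXiv:2609.28982.
\bibitem{I} S. Izumi, A measure of integrity for local analytic algebras, Publ. Res. Inst. Math. Sci. 21 (1985).
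\bibitem{K} C. O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. 49 (1978).
\bibitem{PS1} D. H. Phong, J. Sturm, Test configurations for K-stability and geodesic rays, arXiv:math/0606423.
\bibitem{PS2} D. H. Phong, J. Sturm, Regularity of geodesic rays and Monge--Amp\`ere equations, arXiv:0908.0556.
\bibitem{SZ} J. Song, S. Zelditch, Test configurations, large deviations and geodesic rays on toric varieties, arXiv:0712.3599.
\end{thebibliography}
\end{document}
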